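# Rigid modules and the support conjecture for Geiss–Leclerc–Schröer algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every rigid module over a Geiss–Leclerc–Schröer algebra $H(C,D,\Omega)$ is locally free, for every symmetrizer and over every field. This answers a question of Geiss, Leclerc and Schröer. We also decide their support conjecture in all connected finite and affine types with minimal symmetrizer: it holds exactly for symmetric Cartan matrices and for $B_2$.

## 1. Introduction

Li [Li] studies an algebra stratified for all linear orders through its diagonal subalgebra $S=\prod_i e_iAe_i$. By [Li, Theorem 0.2], a directed algebra is properly stratified for all linear orders exactly when its associated graded algebra is a tensor algebra $T_S(B)$ with $B$ projective on both sides. Call a module *locally free* if it is projective over $S$. Such modules are closed under cokernels of monomorphisms [Li, Proposition 1.4]. We study two problems of Geiss, Leclerc and Schröer (GLS), and treat the first for tensor algebras of this form.

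Let $C=(c_{ij})$ be a generalized Cartan matrix with symmetrizer $D=\operatorname{diag}(c_i)$, and let $\Bbbk$ be a field. Put $H_i=\Bbbk[\varepsilon_i]/(\varepsilon_i^{c_i})$. For $c_{ij}<0$, GLS [GLS1] define a bimodule ${}_iH_j$ that is free of rank $|c_{ij}|$ over $H_i$ and of rank $|c_{ji}|$ over $H_j$. For an acyclic orientation $\Omega$, their algebra is
$$H(C,D,\Omega)=T_S(B),\qquad S=\prod_iH_i,\qquad B=\bigoplus_{(i,j)\in\Omega}{}_iH_j .$$
Thus it belongs to Li's class.

### 1.1. Rigid modules

A finite-dimensional module $M$ is *rigid* if $\operatorname{Ext}^1(M,M)=0$. GLS asked whether every rigid $H(C,D,\Omega)$-module is locally free [GLS3, after Corollary 6.3]. The following cases were known.

- Demonet proved it for $\tau$-rigid modules [GLS3, Lemma 6.2].
- Pfeifer proved it for pairwise coprime $c_i$, over algebraically closed fields of characteristic zero (see [HP, §1]).
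- Heng and Pfeifer [HP] proved it when all $c_i\in\{1,n\}$, over algebraically closed fields containing a primitive $n$-th root of unity. They use Taft algebras and leave the general case open.

Write $\underline{\operatorname{Hom}}_S$ for homomorphisms modulo those that factor through a projective $S$-module.

**Theorem A.** *Let $\Bbbk$ be any field and $S$ a finite product of algebras $\Bbbk[\varepsilon]/(\varepsilon^c)$. Let $B$ be a finite-dimensional $S$-bimodule that is projective on each side, and let $A=T_S(B)$. For finite-dimensional $A$-modules $M,N$,*
$$\dim\operatorname{Ext}^1_A(M,N)\ \ge\ \dim\operatorname{im}\big(\operatorname{Hom}_A(M,N)\to\underline{\operatorname{Hom}}_S(M,N)\big).$$
*In particular, every rigid $A$-module is locally free. This applies to every $H(C,D,\Omega)$.*

### 1.2. The support conjecture

Now take $\Bbbk=\mathbb C$, and let $\Pi=\Pi(C,D)$ be the generalized preprojective algebra. Let $E_i$ be $H_i$ regarded as a $\Pi$-module, and let $\theta_i$ be its characteristic function. The $\theta_i$ generate a convolution algebra $\mathcal M$. Let $\mathcal I\subset\mathcal M$ be the ideal generated by the Serre elements
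$$\sigma_{ij}=(\operatorname{ad}\theta_i)^{1-c_{ij}}\theta_j\qquad(i\ne j).$$

The *support conjecture* ([GLS2, Conjecture 1.4]; see also [G]) says that every element of $\mathcal I$ vanishes generically on every maximal component of the varieties of $E$-filtered modules. GLS showed that it yields a semicanonical basis of $U(\mathfrak n)$, where $\mathfrak n$ is the positive part of the Kac–Moody algebra of $C$.

The conjecture holds for symmetric $C$ and $D=I$ by Lusztig [Lu]. Examples in rank two are computed in [GLS2]. Fei [F, Theorem C] recently found a counterexample for the affine matrix
$$C_*=\begin{pmatrix}2&-2&0\\-1&2&-1\\0&-2&2\end{pmatrix},\qquad D=\operatorname{diag}(1,2,1).$$
He also constructed a basis using monodromy traces in place of Euler characteristics. To our knowledge, the conjecture remained open in Dynkin type, and for symmetric $C$ with general $D$.

**Theorem B.** *Let $C$ be connected.*

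1. *If $C$ is symmetric or of type $B_2$, the support conjecture holds for every $D$. For symmetric $C$, the resulting basis is Lusztig's semicanonical basis, independently of $D$.*
2. *For every other $C$, the conjecture fails whenever some $c_i=1$.*
3. *For $C=C_*$, it fails for every $D$.*

The minimal symmetrizer of a connected finite or affine type has an entry $1$. So Theorem B decides all these cases. In particular, the conjecture fails for $B_n$ and $C_n$ ($n\ge3$), $F_4$ and $G_2$. We do not decide the remaining nonsymmetric cases in which all $c_i\ge2$.

## 2. Proof of Theorem A

The proof is a dimension count over $S$. It is in the spirit of the Herbrand-difference arguments for hypersurface rings due to Buchweitz and Dao (see [D]).

**Lemma 1.** *For finite-dimensional $S$-modules $X,Y$, we have $\dim\operatorname{Ext}^1_S(X,Y)=\dim\underline{\operatorname{Hom}}_S(X,Y)$.*

*Proof.* We may take $S=\Bbbk[\varepsilon]/(\varepsilon^c)$ and $X=S/(\varepsilon^a)$. Let $\varepsilon$ act on $Y$. The periodic resolution of $X$ and its injective hull $X\hookrightarrow S$ give
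$$\operatorname{Ext}^1_S(X,Y)=\ker\varepsilon^{c-a}/\operatorname{im}\varepsilon^a,\qquad \underline{\operatorname{Hom}}_S(X,Y)=\ker\varepsilon^a/\operatorname{im}\varepsilon^{c-a}.$$
Both spaces have dimension $\dim Y-\operatorname{rank}\varepsilon^a-\operatorname{rank}\varepsilon^{c-a}$. ∎

*Proof of Theorem A.* Tensor products are over $S$. The sequence
$$0\to A\otimes B\otimes M\xrightarrow{\partial}A\otimes M\to M\to0,\qquad \partial(a\otimes b\otimes m)=ab\otimes m-a\otimes bm,\tag{1}$$
is exact. Indeed, $\partial$ is the inclusion of the part of positive tensor degree, minus a map that lowers the degree.

Since $B$ is right projective, so is $A$. Hence $\operatorname{Ext}^n_A(A\otimes X,N)=\operatorname{Ext}^n_S(X,N)$, and (1) gives an exact sequence
$$\operatorname{Hom}_S(M,N)\xrightarrow{d}\operatorname{Hom}_S(B\otimes M,N)\to\operatorname{Ext}^1_A(M,N)\to\operatorname{Ext}^1_S(M,N)\to\operatorname{Ext}^1_S(B\otimes M,N).$$
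Here $(d\varphi)(b\otimes m)=b\varphi(m)-\varphi(bm)$. Let $u$ and $v$ be the dimensions of the last two terms. Then
$$\dim\operatorname{Ext}^1_A(M,N)\ge\dim\operatorname{coker}d+u-v.$$

Suppose that $\varphi$ factors through a projective $S$-module $Q$. Then the two terms of $d\varphi$ factor through $B\otimes Q$ and $Q$ respectively. Since $B$ is left projective, $B\otimes Q$ is projective. So $d$ induces a map
$$\underline d:\underline{\operatorname{Hom}}_S(M,N)\to\underline{\operatorname{Hom}}_S(B\otimes M,N).$$
Its cokernel is a quotient of $\operatorname{coker}d$. By Lemma 1, its source and target have dimensions $u$ and $v$. Therefore
$$\dim\operatorname{Ext}^1_A(M,N)\ge\dim\operatorname{coker}\underline d+u-v=\dim\ker\underline d.$$
The class of every $A$-homomorphism lies in $\ker\underline d$, which proves the inequality.

If $M=N$ is rigid, then $\mathrm{id}_M$ factors through a projective $S$-module. So $M$ is locally free. ∎

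**Corollary 2.** *Suppose also that $A$ is finite-dimensional. Then every rigid module $M$ is $\tau$-rigid, and $\tau^nM$ is rigid and locally free for all $n\in\mathbb Z$. For $A=H(C,D,\Omega)$, the rank vector gives a bijection from the isomorphism classes of all indecomposable rigid modules to the real Schur roots.*

*Proof.* By Theorem A, (1) is a projective resolution of $M$. The Auslander–Reiten formula then gives $\operatorname{Hom}(M,\tau M)=0$. The space $\operatorname{Ext}^1(\tau M,\tau M)$ is dual to a quotient of $\operatorname{Hom}(\tau^{-1}\tau M,\tau M)$. This vanishes because $\tau^{-1}\tau M$ is a summand of $M$. So $\tau M$ is rigid, and we can iterate. Applying this to $A^{\mathrm{op}}$ handles $\tau^{-1}$.

The bijection is proved for locally free rigid modules in [GLS3, Theorem 1.2(a)]. ∎

## 3. Preliminaries for Theorem B

### Modules

We follow [GLS2, §2]. A locally free $\Pi$-module $M$ has free $H_i$-modules $M_i$, with arrows in both directions along each edge. Put $\widetilde M_i=\bigoplus_j{}_iH_j\otimes_{H_j}M_j$. The arrows ending and starting at $i$ amount to $H_i$-linear maps
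$$\mathrm{in}_i:\widetilde M_i\to M_i,\qquad \mathrm{out}_i:M_i\to\widetilde M_i.$$
The relations are $\mathrm{in}_i\circ\mathrm{out}_i=0$, with the orientation signs included in $\mathrm{in}_i$.

Suppose that $c_j\mid c_i$, and put $g=|c_{ij}|>0$. Embed $H_j$ in $H_i$ by $\varepsilon_j\mapsto\varepsilon_i^{c_i/c_j}$. Then
$${}_iH_j\otimes M_j=(H_i\otimes_{H_j}M_j)^g,\qquad {}_jH_i\otimes M_i=M_i^g.$$
The $g$ arrows $i\to j$ are the corresponding components of $\mathrm{out}_i$ followed by $\operatorname{res}\otimes1$. Here $\operatorname{res}:H_i\to H_j$ takes the coefficient of $\varepsilon_i^{c_i/c_j-1}$.

### Varieties

A module is *$E$-filtered* if it has a filtration with factors among the $E_i$. Let $\Pi(\mathbf r)$ be the constructible set of $E$-filtered module structures on $(H_i^{r_i})_i$. It carries an action of $G(\mathbf r)=\prod GL_{r_i}(H_i)$. Put
$$q(\mathbf r)=\tfrac12\mathbf r^{T}DC\mathbf r,\qquad d(\mathbf r)=\dim G(\mathbf r)-q(\mathbf r)=\sum_{i<j}c_i|c_{ij}|r_ir_j .$$

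By [GLS2, Theorems 1.1 and 1.2], $\dim\Pi(\mathbf r)\le d(\mathbf r)$, and exactly $\dim U(\mathfrak n)_{\mathbf r}$ components have dimension $d(\mathbf r)$. These are the *maximal* components. Call a constructible subset of $\Pi(\mathbf r)$ *large* if it has dimension $d(\mathbf r)$. The conjecture says that no homogeneous element of $\mathcal I$ has large support.

### Functions

Convolution is integration with respect to Euler characteristic:
$$(F*h)(M)=\int_{N\subset M}F(N)h(M/N)\,d\chi.$$
The divided power $\theta_i^{(p)}=\theta_i^p/p!$ is the characteristic function of $E_i^p$. We use a standard fact throughout: a free submodule of a free $H_i$-module is a direct summand.

Suppose that $M$ is graded, with the $\varepsilon_i$ in degree $0$ and the other arrows in degree $1$. Then $\mathbb C^*$ acts on its submodules. Functions in $\mathcal M$ are unchanged when all the arrows of degree $1$ are rescaled by a common factor. By torus localization, convolution integrals on $M$ may therefore be restricted to graded submodules.

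**Lemma 3.** *Let $a=|c_{ij}|$. Let $T$ be locally free, of rank $a+1$ at $i$, rank $1$ at $j$, and rank $0$ elsewhere. Suppose that $T_i=Z\oplus X$ with $\operatorname{im}\mathrm{in}_i\subset Z\subset\ker\mathrm{out}_i$. Then $\sigma_{ij}(T)=(-1)^{\operatorname{rank}X}(a+1)!$ if both of the following hold:*

- *$\operatorname{im}\mathrm{in}_i$ lies in no proper direct summand of $Z$;*
- *$\ker(\mathrm{out}_i|_X)$ contains no nonzero free submodule.*

*Otherwise $\sigma_{ij}(T)=0$. In particular, $\sigma_{ij}(T)=0$ whenever $\mathrm{in}_i=0$ or $\mathrm{out}_i=0$.*

*Proof.* We have
$$\sigma_{ij}=(a+1)!\sum_p(-1)^{a+1-p}\,\theta_i^{(p)}*\theta_j*\theta_i^{(a+1-p)}.$$
At $T$, the $p$-th product is the Euler characteristic of the set of free submodules of rank $p$ between $\operatorname{im}\mathrm{in}_i$ and $\ker\mathrm{out}_i$.

By Smith normal form, $Z$ and $X$ have bases in which both bounds are direct sums of submodules of the coordinate lines. The diagonal torus then acts on our set, and its fixed points are coordinate summands. We obtain an alternating sum over an interval of subsets of the basis. It vanishes unless the interval is a single point, and this happens exactly under the two stated conditions.

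For the last assertion take $X=T_i$ or $Z=T_i$, and note that $\widetilde T_i$ has rank $a$. ∎

For an $H_j$-linear map $\varphi:H_j^s\to\ker\mathrm{in}_j$, define a module $M[\varphi]$ as follows. Replace $M_j$ by $M_j\oplus H_j^s$, keep $\mathrm{in}_j$, and extend $\mathrm{out}_j$ by $\varphi$. The result contains $M$ with quotient $E_j^s$. The next lemma is a form of Lusztig's bundle construction; compare [GLS2, §3].

**Lemma 4.** *Let $\mathcal S\subset\Pi(\mathbf r)$ be large, with $\mathrm{in}_j$ surjective on all its modules. Let $\mathcal T$ be a constructible set of pairs $(M,\varphi)$ whose fibre over each $M\in\mathcal S$ is dense in $\operatorname{Hom}(H_j^s,\ker\mathrm{in}_j)$. Then the modules isomorphic to some $M[\varphi]$ with $(M,\varphi)\in\mathcal T$ form a large set.*

*Proof.* Let $\tilde r$ be the rank of $\widetilde M_j$. Then $\dim\mathcal T=d(\mathbf r)+c_js(\tilde r-r_j)$. The points $M[\varphi]$ are distinct, and in each of them $\operatorname{im}\mathrm{in}_j$ is the standard summand $H_j^{r_j}\subset H_j^{r_j+s}$. The orbit of this summand has dimension $c_jr_js$. So the total dimension is at least $d(\mathbf r)+c_js\tilde r$, which is the value of $d$ at the new rank vector. ∎

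## 4. A criterion for failure

A Serre element may be nonzero on a family of subquotients of a generic module, and yet integrate to zero. We extend the module so that the family is cut down to a finite nonempty set. No cancellation can then occur.

Let $c_j=1$. For a module $M$, put $\mathsf E=\ker\mathrm{in}_j/\operatorname{im}\mathrm{out}_j$. For a subspace $W\subset\mathsf E$, write $M[W]=M[\varphi]$, where $\varphi:W\to\ker\mathrm{in}_j$ lifts the inclusion. Different lifts give isomorphic extensions of $M$.

**Proposition 5.** *Let $\mathcal S$ be a large set on which $\mathrm{in}_j$ is surjective. Let $F\in\mathcal I$ be homogeneous, and let $\kappa\neq0$. Suppose that each $M\in\mathcal S$ has a constructible family $\mathcal B$ of locally free submodules, of rank $\deg F$, with the following properties.*

*(a) For $N\in\mathcal B$ we have $\mathrm{out}_j(M_j)\subset\widetilde N_j$. Moreover, for a fixed ordering of the vertices other than $j$, all arrows from an earlier vertex to a later one vanish on $M/N$.*

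*(b) Put $\mathsf E_N=(\ker\mathrm{in}_j\cap\widetilde N_j)/\operatorname{im}\mathrm{out}_j$ and $\mathcal J=\{(N,\xi):N\in\mathcal B,\ \xi\in\mathbb P(\mathsf E_N)\}$. Then $\mathcal J$ is nonempty and has the same dimension as its image in $\mathbb P(\mathsf E)$. The number $s=\dim\mathsf E-\dim\mathcal J$ is independent of $M$.*

*(c) For all $W\subset\mathsf E$ and all $h\in\mathcal M$,*
$$(F*h)(M[W])=\kappa\int_{\mathcal B}h(M[W]/N)\,d\chi .$$

*Then the support conjecture fails.*

*Proof.* Let $W\subset\mathsf E$ be a general subspace of dimension $s$. Then $\mathbb P(W)$ has codimension $\dim\mathcal J$. Consider
$$\mathcal J_W=\{(N,\xi)\in\mathcal J:\xi\subset W\}.$$
This set is finite, because the set of all triples $(N,\xi,W)$ has the dimension of the Grassmannian. It is nonempty by (b), because a general linear subspace meets any constructible set of complementary dimension. Thus $\dim(W\cap\mathsf E_N)\le1$ for all $N$, with equality for exactly $|\mathcal J_W|$ of them.

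Put $p=\dim M_j/N_j$. By (a), the largest submodule of $M[W]/N$ supported at $j$ is $(M_j/N_j)\oplus(W\cap\mathsf E_N)$. So $M[W]/N$ has a submodule $E_j^{p+1}$ exactly when $W\cap\mathsf E_N\ne0$. That submodule is then unique, and all arrows ending at $j$ vanish on the quotient by it.

Let $i_1,\dots,i_m$ be the ordering in (a), and let $n_1,\dots,n_m$ be the ranks of $M/N$ at these vertices. The function
$$h=\theta_{i_1}^{(n_1)}*\cdots*\theta_{i_m}^{(n_m)}*\theta_j^{(s-1)}$$
takes the value $1$ on that quotient. By (c),
$$(F*\theta_j^{(p+1)}*h)(M[W])=\kappa\,|\mathcal J_W|\neq0 .$$
By Lemma 4, this element of $\mathcal I$ has large support. ∎

## 5. Proof of Theorem B(2)

The matrix $C$ is connected and nonsymmetric, and some $c_i$ equals $1$. So there are adjacent vertices $1,2$ with $c_1=c\ge2$ and $c_2=1$. Put $g=|c_{12}|$, $H=H_1$, $\varepsilon=\varepsilon_1$ and $\sigma=\sigma_{12}$.

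If $cg=2$, these two vertices span a diagram of type $B_2$. Since $C$ is not of type $B_2$, a third vertex $3$ is then adjacent to $1$ or $2$. The four cases below are therefore exhaustive. Our modules vanish at all other vertices.

### Case I: $cg\ge3$

Put $Z=H$ and $M_2=Y=\mathbb Cy_0\oplus H^g$. The $g$ arrows $Y\to Z$ kill $y_0$ and are the coordinate projections on $H^g$. Let $X$ be the kernel of the resulting map $\mathrm{in}_1:(H\otimes Y)^g\to Z$. Set $M_1=Z\oplus X$, with $\mathrm{out}_1$ zero on $Z$ and the inclusion on $X$.

Starting from $E_1$, apply Lemma 4 at vertex $2$ with $\varphi$ surjective, and then at vertex $1$ with $\varphi$ bijective. This shows that the orbit of $M$ is large.

The map $\mathrm{in}_2$ is surjective. Indeed, for $y\in Y$ we can choose $y'\in Y$ such that $(\varepsilon^{c-1}\otimes y-1\otimes y',0,\dots,0)\in X$. The first arrow $1\to2$ sends this element to $y$.

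We apply Proposition 5 with $j=2$ and $F=\theta_2*\sigma$. Since $\operatorname{im}\mathrm{out}_2=Z^g$, we identify $\mathsf E$ with $\ker(X^g\to Y)$.

**Conditions (a) and (c).** The module $M[W]$ is graded, with $W,X,Y,Z$ in degrees $0,1,2,3$. Its only submodule isomorphic to $E_2$ is $U=\mathbb Cy_0$.

Let $N\supset U$ be a graded submodule with $\sigma(N/U)\ne0$. Write $N_2=U\oplus\mathbb Cy$ with $y$ homogeneous. If $y\in W$, then $\mathrm{out}_1$ vanishes on $N/U$, contrary to Lemma 3. So we may take $0\neq y\in H^g$. Then $N_1$ meets $Z$, and so $N_1=Z\oplus X'$ with $X'$ free of rank $g$.

Use the basis $y_0,y$ to identify $\widetilde N_1$ with $H^g\oplus H^g$. Then $X'$ is the column span of a split injective matrix $\binom PA$, where $P,A\in\operatorname{Mat}_g(H)$. Regarding $y$ as a row, the condition $X'\subset X$ reads $yA=0$. By Lemma 3, $\sigma(N/U)\ne0$ exactly when $\ker A$ contains no nonzero free submodule.

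Let $\mathcal B$ be the family of all these $N$. Then (c) holds with $\kappa=(-1)^g(g+1)!$. Condition (a) holds because $Z\subset N_1$.

**Condition (b).** The lines $\mathbb Cy$ with $y\in\varepsilon^\nu H^g\setminus\varepsilon^{\nu+1}H^g$ form a set of dimension $g(c-\nu)-1$. For such a line, $yA=0$ imposes $g(c-\nu)$ independent linear conditions. The group $GL_g(H)$ acts freely on the matrices $\binom PA$. Hence $\dim\mathcal B\le cg^2-1$.

Writing $g$-tuples of vectors as matrices, we have
$$\mathsf E_N=\Big\{\tbinom{PQ}{AQ}:Q\in\operatorname{Mat}_g(H),\ \operatorname{res}\operatorname{tr}(PQ)=\operatorname{res}\operatorname{tr}(AQ)=0\Big\}.$$
The matrix $A$ is nonzero and not invertible. As $\binom PA$ is split injective, $P$ is not a scalar multiple of $A$. The pairing $\operatorname{res}\operatorname{tr}$ is nondegenerate, so the two conditions on $Q$ are independent. Thus $\dim\mathsf E_N=cg^2-2\ge1$ for every $N\in\mathcal B$.

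Let $\mathcal B^\circ\subset\mathcal B$ be given by $\nu=c-1$, $P=1$ and $\det A\ne0$. It is open in a vector bundle of rank $cg^2-g$ over $\mathbb P^{g-1}$. It contains the point $N^\circ$ given by $y=(\varepsilon^{c-1},0,\dots,0)$ and
$$A=(\varepsilon)\ \text{ if }g=1,\qquad A=\operatorname{diag}(\varepsilon,1-\varepsilon,1,\dots,1)\ \text{ if }g\ge2 .$$
So the part $\mathcal J^\circ$ of $\mathcal J$ over $\mathcal B^\circ$ is irreducible of dimension $\dim\mathcal J$.

If $g=1$ then $c\ge3$. Hence in both cases $\operatorname{res}\operatorname{tr}A=\operatorname{res}\operatorname{tr}1=0$, so $\xi=\binom1A$ lies in $\mathsf E_{N^\circ}$. The columns of $\xi$ generate $X'$, and $X'$ determines $\mathbb Cy$ because $A\ne0$. Thus $\mathcal J^\circ\to\mathbb P(\mathsf E)$ has a fibre consisting of one point. The fibre dimension theorem gives (b).

### A module of type $B_2$

For the remaining cases, $c=2$ and $g=1$. Put $L_2=Y=H^2$, regarded as a vector space, and let $\pi=(\pi_1,\pi_2):H\otimes Y\to H^2$ be multiplication. Put
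$$L_1=Z\oplus X,\qquad Z=H,\qquad X=\ker\pi=\{\varepsilon\otimes y-1\otimes\varepsilon y:y\in Y\}.$$
Let $\mathrm{in}_1=\pi_2$, with values in $Z$. Let $\mathrm{out}_1$ be zero on $Z$ and the inclusion on $X$. This defines a module $L$. Its arrow $\beta:1\to2$ restricts to a bijection $X\to Y$ satisfying $\beta\varepsilon=-\varepsilon\beta$.

The orbit of $L$ is large, by two applications of Lemma 4. First extend $E_1$ by a surjection $Y=\mathbb C^4\to Z$. Then extend at vertex $1$ by a general map $H^2\to\ker\mathrm{in}_1$. This is an isomorphism onto $\ker(\pi_1,\mathrm{in}_1)$ for a general functional $\pi_1$. The map $(\pi_1,\mathrm{in}_1)$ then identifies $1\otimes Y$ with $H^2$, so the extension is isomorphic to $L$.

For $\lambda\in\mathbb C$, put $\ell_\lambda=H(1,\lambda\varepsilon)\subset Y$. Let $N_\lambda\subset L$ be the submodule with $\ell_\lambda$ at vertex $2$ and $\beta^{-1}(\ell_\lambda)$ at vertex $1$. It contains $Z$.

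**Lemma 6.** *Let $M'\supset L$ be a module in which every submodule $N$ supported on $\{1,2\}$ satisfies $N_1\subset L_1$. Then, for $h\in\mathcal M$,*
$$(\theta_2*\sigma*h)(M')=-2\int_{\lambda\in\mathbb C^*}h(M'/N_\lambda)\,d\chi .$$

*Proof.* Let $N\subset M'$ be locally free of rank $(2,2)$. We have $\dim N_1=4$, $\dim N_2=2$ and $\ker(\beta|_{L_1})=Z$. Hence $Z\subset N_1$ and $\beta(N_1)=N_2$. So $N_2$ is a free $H$-submodule of rank one in $Y$, and it determines $N$.

A submodule $U\cong E_2$ of $N$ is a line in $N_2$ with zero second coordinate. Such a line exists only if $N=N_\lambda$ for some $\lambda$.

If $\lambda=0$, then $\mathrm{in}_1$ vanishes on $N$, so $\sigma(N/U)=0$. If $\lambda\ne0$, then $U=\mathbb C(\varepsilon,0)$, and both $\mathrm{in}_1$ and $\mathrm{out}_1$ are nonzero on $N/U$. Lemma 3 gives $\sigma(N/U)=-2$. ∎

In Cases II–IV we have $\mathcal B\cong\mathbb C^*$, and $\mathrm{in}_j$ is surjective on $M$ and on every $N\in\mathcal B$. So $\mathcal J$ is a projective bundle over $\mathbb C^*$, and $\dim\mathsf E_N$ is determined by ranks. To prove (b), it suffices to show that the subspace $\mathsf E_N$ is not constant in $\lambda$.

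### Case II: $3$ is adjacent to $2$, and $c_3=1$

Take $M=L$, $j=3$, $F=\theta_2*\sigma$ and $\mathcal B=\{N_\lambda\}_{\lambda\ne0}$. Condition (a) holds for the ordering $2,1$, and (c) is Lemma 6. The subspace $\mathsf E_N=\widetilde N_3$ has the summand $\ell_\lambda^{|c_{32}|}$, which is not constant.

### Case III: $3$ is adjacent to $2$, and $c_3\ge2$

Extend $L$ at vertex $3$ by an isomorphism $M_3\to\widetilde L_3$. The resulting module $M$ has a large orbit by Lemma 4.

Let $N_\lambda^+$ be obtained from $N_\lambda$ by adding $(\widetilde{N_\lambda})_3\subset M_3$ at vertex $3$. Let $m$ be the rank of this added module. Take
$$j=2,\qquad F=\theta_2*\sigma*\theta_3^{(m)},\qquad\mathcal B=\{N_\lambda^+\}_{\lambda\neq0}.$$
Condition (a) holds for the ordering $1,3$. The only submodule $E_3^m$ of $M[W]/N_\lambda$ is $N_\lambda^+/N_\lambda$, so Lemma 6 gives (c).

Consider $1\otimes(1,\lambda\varepsilon)$ in one copy of $H_3\otimes Y\subset M_3$. As $c_3\ge2$, all arrows $3\to2$ kill this element. It belongs to $N_\mu^+$ only for $\mu=\lambda$. Placing it in one copy of $M_3\subset\widetilde M_2$ shows that $\mathsf E_N$ is not constant.

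### Case IV: $3$ is adjacent to $1$ but not to $2$

Put $M_3=H_3^2$ and $P={}_1H_3\otimes M_3$. Then $P$ is free over $H$ of rank $m\ge2$. Extend $\pi$ to $(H\otimes Y)\oplus P$ by any surjection $P\to H^2$. Define $M$ as we defined $L$, with
$$M_2=Y,\qquad M_1=Z\oplus\ker\pi,\qquad\mathrm{in}_1=\pi_2.$$

The modules isomorphic to these form a large set. To see this, start from $E_1$ and apply Lemma 4 at vertices $2$ and $3$, making both $Y\to Z$ and $P\to Z$ surjective. Then apply it at vertex $1$ with a general map $H^{m+2}\to\ker\mathrm{in}_1$. As before, the image is $\ker(\pi_1,\mathrm{in}_1)$ for a general $\pi_1$. The map $(\pi_1,\mathrm{in}_1)$ is bijective on $1\otimes Y$, and it is surjective on $P$ because $m\ge2$.

The module $X_\lambda=\ker\big(\pi:(H\otimes\ell_\lambda)\oplus P\to H^2\big)$ is free of rank $m$. Let $N_\lambda^+$ have the spaces $Z\oplus X_\lambda$, $\ell_\lambda$, $M_3$ at vertices $1,2,3$. Take
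$$j=2,\qquad F=\theta_2*\sigma*\theta_3^{(2)}*\theta_1^{(m-1)},\qquad\mathcal B=\{N_\lambda^+\}_{\lambda\ne0}.$$
Condition (a) holds because $N_\lambda^+$ contains $Z$ and $M_3$.

On a submodule of $M[W]$ supported on $\{1,2\}$, the $P$-component of $\mathrm{out}_1$ vanishes. So Lemma 6 applies. After $N_\lambda$, the factor $\theta_3^{(2)}$ adds all of $M_3$, and then $\theta_1^{(m-1)}$ must add all of $X_\lambda$. This proves (c).

For $u\in P$, the element $u-1\otimes\pi(u)\in M_1$ is killed by $\beta$. It lies in $N_\lambda^+$ exactly when $\pi(u)\in\ell_\lambda$. So $\mathsf E_N$ is not constant. This completes the proof of Theorem B(2). ∎

**Examples.** In type $C_3$, with $(c_1,c_2,c_3)=(2,1,1)$, Case II gives a counterexample of rank $(3,4,2)$. The function is $\theta_2*\sigma_{12}*\theta_3*\theta_2^{(2)}*\theta_1*\theta_3$. Case IV gives rank $(5,6,2)$ in type $B_3$, and Case I gives rank $(4,7)$ in type $G_2$.

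## 6. Proof of Theorem B(3)

Label the middle vertex of $C_*$ by $1$, so that $(c_1,c_2,c_3)=(2k,k,k)$. Put $m=2k$, $H=\mathbb C[\varepsilon]/(\varepsilon^m)$, $t=\varepsilon^2$ and $R=\mathbb C[t]/(t^k)$. Subscripts on polynomial rings bound the degree in $x$. Define
$$M_2=R[x]_{\le m},\qquad M_3=R[x]_{<m},\qquad M_1=Z\oplus X=H\oplus H[x]_{<m}.$$
Then $\widetilde M_1=H[x]_{\le m}\oplus H[x]_{<m}$. Set
$$\mathrm{in}_1(u,v)=(u(\varepsilon),v),\qquad\mathrm{out}_1(z,v)=((x-\varepsilon)v,0).$$
The relations hold. The module is graded and $E$-filtered, with layers $M_3,X,M_2,Z$.

**The orbit is large.** An endomorphism is determined by its components $\varphi_2,\varphi_3$. Compatibility with $\mathrm{out}_1$ gives $\varphi_2(v)=\varphi_3(v)$ and $\varphi_2(xv)=x\varphi_3(v)$ for $v\in M_3$. Hence $\varphi_2(x^i)=x^i\varphi_2(1)$ for $i\le m$, which forces $\varphi_2(1)\in R$. Therefore
$$\dim\operatorname{End}M=k=q(m+1,m+1,m).$$

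**The function.** We evaluate
$$F=\theta_2*\sigma_{12}*\theta_3*(\theta_2*\theta_1*\theta_3)^{m-1}\in\mathcal I$$
using graded flags. By Lemma 3, the subquotient at $\sigma_{12}$ contributes only if it contains $Z$ and both $\mathrm{in}_1$ and $\mathrm{out}_1$ are nonzero on it. It then contributes $-2$.

Such a flag gives free submodules
$$U_0\subset\dots\subset U_m=M_2,\qquad 0=V_0\subset\dots\subset V_m=M_3,\qquad X_1\subset\dots\subset X_m=X,$$
where $U_i,V_i,X_i$ have ranks $i+1,i,i$. The submodule conditions are
$$X_i=H\otimes_RV_i,\qquad V_i+xV_i\subset U_i,\qquad u(\varepsilon)=0\ \text{ for }u\in U_0.$$

We claim that the flags satisfying $V_i+xV_i\subset U_i$ correspond to tuples of linear polynomials $l_i=a_ix-b_i$ with $[a_i:b_i]\in\mathbb P^1(R)$, through
$$U_i=f_iR[x]_{\le i},\qquad V_i=f_iR[x]_{<i},\qquad f_i=l_{i+1}\cdots l_m .$$
Use descending induction on $i\ge1$, and divide by $f_i$. Then $U_{i-1}$ and $V_{i-1}$ are the kernels of surjections $\mu:R[x]_{\le i}\to R$ and $\nu:R[x]_{<i}\to R$. These satisfy $\mu(v)=a\nu(v)$ and $\mu(xv)=b\nu(v)$ for some $a,b\in R$. Since $\mu$ is surjective, $a$ or $b$ is a unit.

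If $a$ is a unit, both functionals are unit multiples of evaluation at $b/a$. Their kernels then consist of the multiples of $ax-b$. If $b$ is a unit, the same argument applies after reversing the order of coefficients. This proves the claim.

Now $l_i(\varepsilon)$ is a unit if $b_i$ is a unit, and it has $\varepsilon$-adic valuation $1$ otherwise. There are exactly $m$ factors. So $f_0(\varepsilon)=0$ if and only if, up to units, every $l_i$ equals $x-b_i$ with $b_i\in tR$. These flags form an affine space.

For each of them, on the subquotient at $\sigma_{12}$, the image of $\mathrm{in}_1$ is $f_1(\varepsilon)H=\varepsilon^{m-1}H\ne0$. The map $\mathrm{out}_1$ is multiplication by $b_1-\varepsilon\ne0$. Hence $F(M)=-2$. ∎

## 7. Proof of Theorem B(1)

### Symmetric matrices

Here $D=kI$. Put $R=\mathbb C[t]/(t^k)$. A locally free module is a solution over $R$ of the classical preprojective relations. We compare generic modules with constant ones, using ring automorphisms of $R$ that need not be $\mathbb C$-linear.

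**Lemma 7.** *Let $\gamma$ be a ring automorphism of $R$ with $\gamma(t)=t$ and $\gamma\equiv\mathrm{id}\pmod t$. Let $\gamma M$ be obtained by applying $\gamma$ to all matrix entries of $M$. Then $F(\gamma M)=F(M)$ for all $F\in\mathcal M$.*

*Proof.* First let $\psi,\psi'$ be constructible functions on $R^n$ with $\psi=\psi'\circ\gamma$. We show by induction on $k$ that their Euler integrals agree. For $k=1$, $\gamma$ is the identity. In general,
$$\gamma(v+t^{k-1}w)=\gamma(v)+t^{k-1}w.$$
So $\gamma$ maps each fibre of $R^n\to(R/t^{k-1})^n$ to another fibre by a translation. The pushforwards of $\psi$ and $\psi'$ are therefore constructible functions satisfying the same hypothesis over $R/t^{k-1}$. Induction applies.

Now let $F=\theta_i*h$ be a monomial, and use induction on its length. The value $F(M)$ is an integral over the free submodules $U\subset R^{r_i}$ of rank one. Represent each $U$ by its unique generator whose first unit coordinate is $1$. This representation commutes with $\gamma$.

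Moreover, $U$ is a submodule of $M$ exactly when $\gamma U$ is a submodule of $\gamma M$. In that case $\gamma M/\gamma U\cong\gamma(M/U)$. So the first paragraph applies to the two integrands. ∎

Let $\mathcal Z$ be a component of Lusztig's nilpotent variety in dimension $\mathbf r$. It is defined over $\overline{\mathbb Q}$ and has dimension $n=d(\mathbf r)/k$. Choose a dense affine open subset $\mathcal Z^\circ$ with an étale map $u:\mathcal Z^\circ\to\mathbb A^n$, both defined over $\overline{\mathbb Q}$. Then
$$\mathcal Z^\circ(R)\cong\mathcal Z^\circ(\mathbb C)\times(tR)^n$$
is an irreducible family of $\Pi$-modules of dimension $d(\mathbf r)$.

Let $z\in\mathcal Z^\circ(R)$ have reduction $z_0$, and assume that the coordinates $u_a(z_0)$ are algebraically independent over $\overline{\mathbb Q}$. Such points $z$ are Zariski dense.

There is a $\overline{\mathbb Q}$-algebra section $s:\mathbb C\to R$ of the reduction map with $s(u_a(z_0))=u_a(z)$. To construct it, prescribe lifts on a transcendence basis containing the $u_a(z_0)$, and extend to $\mathbb C$ by Hensel's lemma. Put
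$$\gamma\Big(\sum a_it^i\Big)=\sum s(a_i)t^i.$$
This is an automorphism as in Lemma 7. The points $\gamma(z_0\otimes R)$ and $z$ have the same reduction and the same image under $u$. They are therefore equal. Hence $z$ is $E$-filtered, and $F(z)=F(z_0\otimes R)$ for all $F\in\mathcal M$.

Scaling $t$ gives a $\mathbb C^*$-action on the $E$-filtrations of $z_0\otimes R$. A graded direct summand of $R^r$ is generated in degree zero. So the fixed filtrations are those induced from composition series of $z_0$. Thus every monomial in the $\theta_i$ has the same generic value on $\mathcal Z^\circ(R)$ as the corresponding classical monomial has on $\mathcal Z$.

We have obtained $\dim U(\mathfrak n)_{\mathbf r}$ maximal components, distinguished by their reductions. So these are all the maximal components. The classical functions satisfy the Serre relations [Lu, Lemma 12.11], and the conjecture follows.

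The semicanonical basis is dual to the generic-value functionals. We have shown that these functionals equal Lusztig's, so the bases agree.

### Type $B_2$

Let $(c_1,c_2)=(2k,k)$ and $\varepsilon=\varepsilon_1$. Then $\Pi$ is an $R$-algebra, with $t$ acting as $\varepsilon^2$ at vertex $1$. Its arrows $\alpha:2\to1$ and $\beta:1\to2$ satisfy
$$\beta\alpha=0,\qquad\varepsilon\alpha\beta+\alpha\beta\varepsilon=0.$$
The indecomposable projective modules have $R$-bases
$$P_1:\ e_1,\ \varepsilon,\ \beta,\ \beta\varepsilon,\ \alpha\beta,\ \varepsilon\alpha\beta;\qquad P_2:\ e_2,\ \alpha,\ \varepsilon\alpha,\ \beta\varepsilon\alpha .$$
They are $E$-filtered, of ranks $(2,2)$ and $(1,2)$.

**The maximal components.** Fix $P=P_1^a\oplus P_2^b$, of rank $\mathbf p$. Let $V$ range over the locally free modules of rank $\mathbf r$ with $\alpha=0$, or over those with $\beta=0$. Each choice is an affine space of dimension $d(\mathbf r)$.

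For locally free $M,N$ of ranks $\mathbf m,\mathbf n$, [GLS2, §2.6] gives
$$\dim\operatorname{Ext}^1(M,N)=\dim\operatorname{Hom}(M,N)+\dim\operatorname{Hom}(N,M)-\mathbf m^TDC\,\mathbf n.$$
Since $P$ is projective, it follows that
$$\dim\operatorname{End}(P\oplus V)-\dim\operatorname{End}V=q(\mathbf p+\mathbf r)-q(\mathbf r).$$
Consider the map $(g,V)\mapsto g(P\oplus V)$, where $g\in G(\mathbf p+\mathbf r)$. By Krull–Schmidt, its nonempty fibres have dimension $\dim G(\mathbf r)+q(\mathbf p+\mathbf r)-q(\mathbf r)$. So its image is irreducible and large.

The ranks of $\varepsilon\alpha\beta$ and $\beta\varepsilon\alpha$ determine $a$ and $b$. When $r_1r_2>0$, the generic rank of $\alpha$ distinguishes the two choices for $V$. So the maximal components obtained in this way have generating function
$$\frac{1+xy}{(1-x)(1-y)(1-x^2y^2)(1-xy^2)}=\frac1{(1-x)(1-y)(1-xy)(1-xy^2)}.$$
This is the character of $U(\mathfrak n)$, so we have found all maximal components.

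**Vanishing.** The coproduct of $\mathcal M$ is $(\Delta F)(M,N)=F(M\oplus N)$, and the $\theta_i$ are primitive [GLS2, §2.5]. Hence $\Delta\mathcal I\subset\mathcal I\otimes\mathcal M+\mathcal M\otimes\mathcal I$. It therefore suffices to show that $\mathcal I$ vanishes on $V$, $P_2$ and $P_1$.

On $V$ this follows from the last assertion of Lemma 3. The Serre elements have degrees $(2,1)$ and $(1,3)$, so $\mathcal I$ is zero in the degree of $P_2$. In degree $(2,2)$, $\mathcal I$ is spanned by $\theta_2*\sigma_{12}$ and $\sigma_{12}*\theta_2$. Both vanish on $P_1$, which has neither a submodule nor a quotient isomorphic to $E_2$. ∎

## References

[D] H. Dao, *Decent intersection and Tor-rigidity for modules over local hypersurfaces*, Trans. Amer. Math. Soc. 365 (2013).

[F] J. Fei, *Ramified convolution and monodromy bases for symmetrizable Kac–Moody algebras*, arXiv:2610.29051.

[G] C. Geiss, *Quivers with relations for symmetrizable Cartan matrices and algebraic Lie theory*, Proc. ICM 2018; arXiv:1803.11398.

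[GLS1] C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices I: Foundations*, Invent. Math. 209 (2017).

[GLS2] C. Geiss, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices IV: Crystal graphs and semicanonical functions*, Selecta Math. 24 (2018); arXiv:1702.07570.

[GLS3] C. Geiss, B. Leclerc, J. Schröer, *Rigid modules and Schur roots*, Math. Z. 295 (2020); arXiv:1812.09663.

[HP] E. Heng, C. Pfeifer, *Rigid and τ-locally free modules via Taft algebras*, arXiv:2610.30543.

[Li] L. Li, *Algebras stratified for all linear orders*, arXiv:1110.6501.

[Lu] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).
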